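\documentclass{ws-procs9x6}
\usepackage{amsmath}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\begin{document}
\begin{center}
{\large\bf NEUTRINO MIXINGS AND CP PHASE FROM UP-QUARK MASSES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\abstracts{
We study the Pati-Salam relation with a symmetric four zero texture and a right-handed Majorana mass matrix with only two entries. We first prove that no configuration of ${\bf 10}$ and ${\bf 126}$ Higgs fields works for small charged lepton mixing, whatever the phases: the neutrino data require $m_c/m_u<365$, against the observed $506\pm14$. We then show that the scheme is saved by a Clebsch-Gordan factor 9, with the two heavier right-handed neutrinos degenerate. An explicit texture with 13 real parameters and a common SUSY threshold correction reproduces the 18 measured masses and mixing parameters of quarks and leptons. Only three of the parameters belong to the neutrino sector. Fixing them by $\theta_{13}$ and the two mass squared differences, we obtain $\sin^2\theta_{12}=0.304\pm0.008$, $\sin^2\theta_{23}=0.526\pm0.015$, $\delta=267^\circ\pm9^\circ$ and $m_1=5.0\pm0.2$~meV.
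}

\section{Neutrino Masses and Quark-Lepton Relations}
With the data of JUNO~\cite{JUNO}, four of the neutrino oscillation parameters are known at the percent level. For normal ordering the latest global fit~\cite{NuFit} (variant ATM-IC23) gives
\begin{align}
\sin^2\theta_{12}&=0.3039^{+0.0054}_{-0.0055}, &
\Delta m^2_{21}&=(7.45\pm0.07)\times10^{-5}~{\rm eV}^2,\nonumber\\
\sin^2\theta_{13}&=0.02240^{+0.00052}_{-0.00057}, &
\Delta m^2_{31}&=(2.514\pm0.015)\times10^{-3}~{\rm eV}^2,\nonumber\\
\sin^2\theta_{23}&=0.480^{+0.076}_{-0.015}, &
\delta&=(207^{+24}_{-38})^\circ .
\label{data}
\end{align}
The phase is still weakly constrained, with a $3\sigma$ range of $117^\circ$--$406^\circ$.

We write mass terms as $\bar f_LM_ff_R$ and denote by $U_f$ the unitary matrix whose columns are the eigenvectors of $M_fM_f^\dagger$. The mixing matrices and the see-saw formula are then
\begin{equation}
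U_{CKM}=U_u^\dagger U_d,\quad U\equiv U_{MNS}=U_l^\dagger U_\nu,\quad
M_\nu=M_{\nu_D}M_R^{-1}M_{\nu_D}^T .
\label{seesaw}
\end{equation}
The Pati-Salam symmetry~\cite{PS} ties $M_{\nu_D}$ to $M_u$ and $M_l$ to $M_d$. If an entry comes from a single Higgs field, the lepton entry is the quark entry times a Clebsch-Gordan (CG) factor. This factor is $1$ for the ${\bf 10}$ and $-3$ for the ${\bf 126}$ of $SO(10)$~\cite{GJ}.

Bando and Obara~\cite{BO} combined this rule with the symmetric four zero texture and an $M_R$ with two entries. They obtained two large angles from the up-quark masses, a scheme they called the up-road option. Its prediction $|U_{e3}|\le0.1$ is now excluded. The numerical studies with Kaneko and Tanimoto~\cite{BKOT} already needed an enlarged $m_u$, and reached larger $|U_{e3}|$ only by adding entries to $M_R$.

The most recent treatment of this texture in $SO(10)$ is that of Chen, Jiang and Zhou~\cite{CJZ}. They fit the present data with 16 parameters, namely nine charged fermion masses and seven others. Both type I and type II see-saw terms are needed. The phase $\delta$ lies mainly in $120^\circ$--$235^\circ$ or $40^\circ$--$85^\circ$, and $m_1$ in $0.16$--$3.7$~meV.

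Here we return to the type I see-saw with two entries in $M_R$. In Section 2 we show why ${\bf 10}$ and ${\bf 126}$ are not enough. In Sections 3 and 4 we construct a realistic model, which has fewer parameters and sharper predictions than that of Ref.~\cite{CJZ}. All the model values come from direct evaluation of the formulas below. No parameter scan or numerical integration of the renormalization group equations (RGE) has been made.

\section{Up-Quark Hierarchy Problem}
\setcounter{equation}{0}
Let us take complex matrices
\begin{equation}
M_u=\begin{pmatrix}0&A_u&0\\A_u&B_u&C_u\\0&C_u&D_u\end{pmatrix},\quad
M_{\nu_D}=\begin{pmatrix}0&A&0\\A&B&C\\0&C&D\end{pmatrix},
\label{fourzero}
\end{equation}
where each of the four CG factors $A/A_u,\dots,D/D_u$ is $1$ or $-3$. An invertible symmetric $M_R$ with two independent nonzero entries is of one of three types,
\begin{equation}
{\rm I}:\begin{pmatrix}0&M&0\\M&0&0\\0&0&M'\end{pmatrix},\ \
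{\rm II}:\begin{pmatrix}M'&0&0\\0&0&M\\0&M&0\end{pmatrix},\ \
{\rm III}:\begin{pmatrix}0&0&M\\0&M'&0\\M&0&0\end{pmatrix}.
\end{equation}
Type I is the one used in Ref.~\cite{BO}. We leave all phases free and assume the following.
\begin{itemize}
\item[(a)] $M_u$ is hierarchical, with $|A_u/D_u|\le2\times10^{-4}$ and $|C_u/D_u|\le0.05$. Note that $|A_u/D_u|\simeq\sqrt{m_um_c}/m_t<1.7\times10^{-4}$.
\item[(b)] Up to phases $U_l=R_{23}R_{12}$, with $\sin\theta^l_{23}\le0.05$ and $\sin\theta^l_{12}\le0.07$. The four zero texture gives $\theta^l_{12}\simeq\sqrt{m_e/m_\mu}=0.069$.
\item[(c)] The $|U_{\alpha i}|$ and $\Delta m^2_{ij}$ lie in their $3\sigma$ ranges~\cite{NuFit}, for either ordering.
\end{itemize}
We show that, for all 16 Higgs configurations,
\begin{equation}
\frac{m_c}{m_u}<91\quad({\rm type~I}),\qquad
\frac{m_c}{m_u}<365\quad({\rm types~II,~III}).
\label{nogo}
\end{equation}
The observed ratio, which is practically scale independent, is $506\pm14$~\cite{AHS}. Thus all 48 models are excluded.

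\medskip\noindent{\it Bounds on the first row.}
Put $W=U_\nu=U_lU$ and $P_i=|W_{1i}|^2$. The ranges in (c) are $0.530\le|U_{e2}|\le0.560$, $0.144\le|U_{e3}|\le0.155$, $|U_{\mu2}|\le0.677$, $|U_{\mu3}|\le0.754$ and $0.640\le|U_{\tau3}|\le0.739$. With (b), the triangle inequality gives
\begin{gather}
0.231\le P_2\le0.369,\quad 0.0082\le P_3\le0.0432,\nonumber\\
0.36\le|W_{33}|^2\le0.596,\quad |W_{23}|^2\le0.632 .
\label{W}
\end{gather}
For $H=M_\nu M_\nu^\dagger$ we define
\begin{equation}
p^2=H_{11}=\sum_iP_im_i^2,\qquad
Q^2=\frac{|H_{21}|^2+|H_{31}|^2}{p^4}=\frac{\sum_iP_im_i^4}{p^4}-1,
\end{equation}
and we denote the largest neutrino mass by $m$.

Now $Q$ is the standard deviation of the $m_i^2$ divided by their mean, with weights $P_i$. It is therefore largest when the lightest mass vanishes, and so is $m/p$. For normal ordering $r=\Delta m^2_{21}/\Delta m^2_{31}$ lies between $0.0282$ and $0.0311$. Putting $u=P_3+rP_2\ge0.0147$, we find
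\begin{equation}
\frac{m^2}{p^2}\le\frac1u,\qquad
Q^2+1\le\frac{u-r(1-r)P_2}{u^2}\le\frac1{4r(1-r)P_2}<39.5 .
\end{equation}
For inverted ordering $Q^2+1\le m^2/p^2<1.1$. In both cases
\begin{equation}
Q<6.21,\qquad m/p<8.3 .
\label{Q}
\end{equation}
We write $m_{ij}$ for the entries of $M_\nu$, so that $|m_{ij}|\le m$, and put $\theta=C/D$. From (a) we have $|A/D|\le6\times10^{-4}$ and $|\theta|\le0.15$. Let us now bound $|B/A|$ and $|C/A|$ for each type.

\medskip\noindent{\it Type I.}
Equation~(\ref{seesaw}) gives $m_{11}=m_{13}=0$. Hence $p=|m_{12}|$ and $Q^2p^2=|m_{22}|^2+|m_{23}|^2$. It also gives
\begin{equation}
\frac{m_{23}}{m_{12}}=\frac CA\Big(1+\frac AD\,\frac{m_{33}}{m_{12}}\Big),\qquad
\frac{m_{22}}{m_{12}}=\frac{2B}A+\theta^2\,\frac{m_{33}}{m_{12}} .
\end{equation}
The first relation and Eq.~(\ref{Q}) imply $|C/A|<6.3$, so that $|\theta|<0.004$. The second then implies $|B/A|<3.11$.

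\medskip\noindent{\it Type II.}
Here
\begin{equation}
M_\nu=\frac1M\begin{pmatrix}0&AC&AD\\AC&\ A^2M/M'+2BC\ &BD+C^2\\AD&BD+C^2&2CD\end{pmatrix},
\label{typeII}
\end{equation}
and $p^2=|m_{13}|^2(1+|\theta|^2)$. Thus $2|C/A|=|m_{33}/m_{13}|<8.4$ and $|\theta|<0.0026$. Since $H_{21}=m_{13}^*(m_{23}+\theta^*m_{22})$ and $m_{23}/m_{13}=B/A+\theta C/A$, we get
\begin{equation}
|B/A|\le Q(1+|\theta|^2)+(8.4+4.2)|\theta|<6.3 .
\end{equation}

\medskip\noindent{\it Type III.}
The first row of $M_\nu$ is $(A/M')(A,B,C)$. Moreover
\begin{equation}
m_{33}=C^2/M',\qquad m_{22}-2\theta m_{23}=B(B-2\theta C)/M' .
\label{III}
\end{equation}
With $(x_1,x_2,x_3)=(|A|^2,|B|^2,|C|^2)/|M'|$ we have $p^2=x_1\sum_jx_j$, that is,
\begin{equation}
|B/A|^2=x_2\sum_jx_j/p^2,\qquad |C/A|^2=x_3\sum_jx_j/p^2 .
\label{ratios}
\end{equation}
Clearly $x_1,x_3\le m$. If $|B|\le|C|$ then $x_2\le m$. Otherwise Eq.~(\ref{III}) gives $0.7x_2\le\sqrt{1.09}\,m$. So $x_2<1.5m$ in either case.

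For inverted ordering both quantities in Eq.~(\ref{ratios}) are then below 6, which is enough. For normal ordering we obtain $|C/A|<15.6$ and so $|\theta|<0.01$. Equation~(\ref{III}) now improves to $x_2\le|m_{22}|+0.045m$.

We also need a lower bound on $m_1$, for which we use the standard method for two zeros~\cite{Xing,Lavoura}. The 1-1 and 3-3 entries of $M_R=M_{\nu_D}^TM_\nu^{-1}M_{\nu_D}$ vanish, so that
\begin{equation}
\sum_i\frac{W_{2i}^2}{m_i}=0,\qquad \sum_i\frac{(W_{3i}+\theta^*W_{2i})^2}{m_i}=0 .
\end{equation}
We eliminate $m_2$ and factorize the differences of squares. By unitarity,
\begin{equation}
\frac{m_1}{m_3}=\frac{|W_{13}|\,|W_{21}W_{32}+W_{22}W_{31}+2\theta^*W_{21}W_{22}|}
{|W_{11}|\,|W_{22}W_{33}+W_{23}W_{32}+2\theta^*W_{22}W_{23}|}.
\end{equation}
The terms with $\theta$ are at most $0.01$ in modulus. In the standard parametrization of $W$, with $\sigma=s_{13}e^{i\delta}$, the other terms are, up to phases,
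\begin{align}
W_{21}W_{32}+W_{22}W_{31}&=s_{12}c_{12}(1+\sigma^2)\sin2\theta_{23}-\sigma\cos2\theta_{12}\cos2\theta_{23},\nonumber\\
W_{22}W_{33}+W_{23}W_{32}&=c_{13}(c_{12}\cos2\theta_{23}-s_{12}\,\sigma\sin2\theta_{23}).
\end{align}
By Eq.~(\ref{W}) the angles of $W$ obey $0.231\le s_{12}^2\le0.386$, $0.09\le s_{13}\le0.21$ and $|\cos2\theta_{23}|\le0.28$. Therefore
\begin{equation}
y\equiv\frac{m_1}{m_3}\ge\frac{0.345\,s_{13}}{0.226+0.49\,s_{13}}>0.11 .
\end{equation}
Finally we insert $|m_{jj}|\le\sum_im_i|W_{ji}|^2$ in Eq.~(\ref{ratios}). Both quantities there are at most
\begin{equation}
\frac{(0.677+0.368\,y')(1.045+y+y')}{y^2+0.0147(1-y^2)},\qquad
y'=\sqrt{y^2+0.0311(1-y^2)} .
\end{equation}
On $0.11\le y\le1$ the logarithmic derivative of the numerator is below $1.96$, and that of the denominator is above $1.97$. The maximum is thus at $y=0.11$, where the value is below $38.6$. Again $|B/A|,|C/A|<6.3$.

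\medskip\noindent{\it The quark masses.}
Let $\|\cdot\|^2$ be the sum of the squared moduli of the entries, and let ${\rm adj}\,M=M^{-1}\det M$. We have $m_um_cm_t=|A_u^2D_u|$, $m_t\ge|D_u|$ and $m_cm_t\le\|{\rm adj}\,M_u\|$. These combine to
\begin{equation}
\frac{m_c}{m_u}\le\Big|\frac{B_u}{A_u}-\frac{C_u^2}{A_uD_u}\Big|^2+2+2\Big|\frac{C_u}{D_u}\Big|^2+\Big|\frac{A_u}{D_u}\Big|^2 .
\end{equation}
The CG factors give $|B_u/A_u|\le3|B/A|$ and $|C_u/A_u|<18.9$. The right-hand side is therefore below $(3|B/A|+0.072)^2+2.01$, which proves Eq.~(\ref{nogo}).

The RGE effect does not offer a way out. It multiplies the third row and column of $M_\nu$ by a factor $\zeta$ close to one~\cite{HO}. This amounts to $C\to\zeta C$ and $D\to\zeta^2D$ with a rescaling of $M_R$, and leaves $B/A$ unchanged.

\section{Higgs Configuration and Charged Fermions}
\setcounter{equation}{0}
The difficulty is that the neutrinos need $|B/A|<6.3$, while the quarks have $|B_u/A_u|\simeq22.5$. A factor 3 cannot bridge this gap, so we try the next power of $-3$. Inserting one $SU(4)$ adjoint with VEV ${\rm diag}(1,1,1,-3)$ in the ${\bf 126}$ coupling gives the CG factor $9$, a known result for dimension five operators~\cite{AS}. We denote this operator by ${\bf 126}'$.

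Our model has $M_R$ of type II and
\begin{equation}
M_u:\begin{pmatrix}0&{\bf 126}'&0\\{\bf 126}'&{\bf 10}&{\bf 10}\\0&{\bf 10}&{\bf 10}\end{pmatrix},\qquad
M_{\nu_D}=\begin{pmatrix}0&9A_u&0\\9A_u&B_u&B_u/2\\0&B_u/2&D_u\end{pmatrix}.
\label{model}
\end{equation}
The three up-quark masses cannot fix four entries, and Ref.~\cite{BO} adopted $C_u=\sqrt{m_um_t}$. We have instead taken $C_u=B_u/2$, so that the 2-2 and 2-3 entries come from the single term ${\bf 16}_2({\bf 16}_2+{\bf 16}_3){\bf 10}$.

For the down sector we keep the Georgi-Jarlskog configuration of Ref.~\cite{BKOT}, with ${\bf 126}$ in the 2-2 entry and ${\bf 10}$ elsewhere. By itself it gives $|V_{ub}/V_{cb}|\simeq\sqrt{m_u/m_c}$, half the observed value, and a 1-3 entry is the usual remedy~\cite{RRRV}. We take this entry from the lopsided operator of Ref.~\cite{ABB}, which contains two spinor Higgs fields. It obeys the $SU(5)$ relation $M_l=M_d^T$ and does not contribute to $M_u$ or $M_{\nu_D}$. Then
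\begin{equation}
M_d=D_d\begin{pmatrix}0&a&f\\a&b&c\\0&c&1\end{pmatrix},\qquad
M_l=D_d\begin{pmatrix}0&a&0\\a&-3b&c\\f&c&1\end{pmatrix}.
\label{down}
\end{equation}
We assume that all couplings not involving the first family are real, and we make $A_u$ real by rephasing that family. The parameters are then the real $A_u,B_u,D_u,D_d,b,c,M$ and the complex $a,f,M'$. These are 13 real numbers, of which ten describe the charged fermions.

To compare with the data~\cite{AHS} we need the RGE of the SUSY standard model. Put $I_f=\int y_f^2\,d\ln\mu/16\pi^2$. For $\tan\beta\simeq25$ we estimate $y_\tau^2\simeq0.055$ and $y_b^2\simeq0.1$ over 30 units of $\ln\mu$, and $y_{\nu_3}^2\simeq0.3$ over 10 units. This gives $I_\tau\simeq0.01$ and $I_b\simeq I_\nu\simeq0.02$. At one loop,
\begin{gather}
\frac{m_\mu}{m_\tau}\Big|_{GUT}=0.0589\,e^{-3I_\tau-I_\nu},\qquad
\frac{|V_{cb}|m_b}{m_s}\Big|_{GUT}=(2.23\pm0.04)\,e^{2I_b},\nonumber\\
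\zeta=e^{-I_\tau-I_\nu}=0.97\pm0.01 .
\label{RG}
\end{gather}
The running of the other quantities in Table 1 is negligible, and the quark threshold corrections cancel in all of them.

We choose
\begin{gather}
9A_u/B_u=0.400,\quad B_u/D_u=-0.0028,\quad b=0.0181,\quad c=-0.0410,\nonumber\\
a=(-0.260+3.901i)\times10^{-3},\qquad f=(-4.46-2.23i)\times10^{-3}.
\label{values}
\end{gather}
Here $|B_u/D_u|$ is a typical GUT value of $m_c/m_t$, and $D_u$ and $D_d$ are set by $m_t$ and $m_\tau$.

The squared masses of any matrix $M$ are the roots of
\begin{equation}
\lambda^3-T\lambda^2+E\lambda-|\det M|^2=0,\qquad T=\|M\|^2,\quad E=\|{\rm adj}\,M\|^2 .
\label{cubic}
\end{equation}
In units of $D_d$, both matrices in Eq.~(\ref{down}) have $|\det M|=|a(a-cf)|=1.4994\times10^{-5}$. For $M_d$ we find $T=1.003745$ and $E=2.9963\times10^{-4}$. For $M_l$ we find $T=1.006366$ and $E=3.16403\times10^{-3}$. Hence
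\begin{align}
(m_d,m_s,m_b)&=(8.673\times10^{-4},\ 0.017258,\ 1.0017)\,D_d,\nonumber\\
(m_e,m_\mu,m_\tau)&=(2.666\times10^{-4},\ 0.056159,\ 1.0016)\,D_d .
\end{align}
The columns of $U_u$, $U_d$ and $U_l$ that we need are, before normalization,
\begin{align}
v_u&=(1,\,-0.04433,\,-0.00006),\qquad v_c=(0.04433,\,1,\,0.00140),\nonumber\\
v_d&=(1,\ 0.02559+0.22014i,\ 0.00551+0.00679i),\nonumber\\
v_b&=(-0.004442-0.002389i,\ -0.04168,\ 1),\nonumber\\
v_e&=(1,\ \epsilon,\ -c\epsilon),\qquad \epsilon=-0.00462-0.06936i,\nonumber\\
v_\tau&=(0.00001-0.00015i,\ -0.03884,\ 1).
\label{vectors}
\end{align}
The results, with $V_{ij}=v_i^\dagger v_j$ for normalized vectors, are shown in Table 1.

\begin{center}
{\small Table 1. Charged fermion observables at the GUT scale.}\\[1mm]
\begin{tabular}{ccc}
\hline
 & model & data\\ \hline
$m_c/m_u$ & 509 & $506\pm14$\\
$m_s/m_d$ & 19.90 & $19.90\pm0.22$\\
$m_\mu/m_e$ & 210.7 & 210.7\\
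$m_\mu/m_\tau$ & 0.056 & 0.056\\
$|V_{us}|$ & 0.2254 & $0.2251\pm0.0008$\\
$|V_{ub}/V_{cb}|$ & 0.0882 & $0.0882\pm0.0021$\\
$|V_{cb}|m_b/m_s$ & 2.35 & $2.32\pm0.04$\\
$\delta_{CKM}$ & $65.3^\circ$ & $65.3^\circ\pm1.3^\circ$\\ \hline
\end{tabular}
\end{center}

There remain the GUT relations $m_\tau/m_b=1.00$ and $m_\mu/m_s=3.25$. Without threshold corrections the data give $1.313\pm0.014$ and $4.33\pm0.06$, for superpartners at 3~TeV~\cite{AHS}. Both are reproduced by a common correction of about $-25\%$ to the down-type quark masses. This is large, but within the range quoted in Ref.~\cite{AHS} for such $\tan\beta$.

Note that the charged lepton rotation is now fixed, including its phase. The Fritzsch relation~\cite{Fritzsch}, $|V_{us}|\simeq|\sqrt{m_d/m_s}\,e^{i\arg a}-\sqrt{m_u/m_c}|$, forces $a$ to be nearly imaginary. It fixes $|\arg a|$ to about $2^\circ$. The Pati-Salam relation passes this phase on to $\epsilon\simeq a^*/(3b+c^2)$.

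\section{Pati-Salam Symmetry with Three Neutrino Parameters}
\setcounter{equation}{0}
We insert Eq.~(\ref{model}) in Eq.~(\ref{typeII}), include the factor $\zeta$, and drop terms of relative order $|C/D|=0.0014$. The result is
\begin{equation}
M_\nu=m_0\hat M,\quad
\hat M=\begin{pmatrix}0&0&t\\0&x&1\\t&1&\zeta\end{pmatrix},\quad
t=\frac{9A_u}{B_u}\simeq9\sqrt{\frac{m_u}{m_c}}=0.400\pm0.006 .
\label{Mnu}
\end{equation}
The only free parameters are $m_0\propto B_uD_u/M$ and the complex number $x\simeq81A_u^2M/(\zeta B_uD_uM')$.

The zeros of Eq.~(\ref{Mnu}) are those of the texture $A_1$ of Ref.~\cite{FGM}. Its see-saw realizations with free Dirac entries were studied in Ref.~\cite{KKST}. The degeneracy of the two heavier right-handed neutrinos is one of the level crossings of Ref.~\cite{AFS}. The new point is that $t$ and the charged lepton correction are both given by the charged fermion data.

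Let us first see what to expect. A small $r$ requires $x\approx1$, and then the heaviest state is roughly $(t/2,1,1)/\sqrt2$. Since $\epsilon$ is nearly imaginary, with $|\epsilon|^2\simeq m_e/m_\mu$, we get
\begin{equation}
\theta_{23}\approx45^\circ,\qquad
\sin^2\theta_{13}\approx\frac{81}8\,\frac{m_u}{m_c}+\frac{m_e}{2m_\mu}=0.022 .
\label{estimate}
\end{equation}
This is only a leading order estimate, so we now diagonalize $\hat M$ exactly.

The eigenvalues $\lambda_i=m_i^2/m_0^2$ of $\hat H=\hat M\hat M^\dagger$ follow from Eq.~(\ref{cubic}) with
\begin{gather}
T=2+2t^2+\zeta^2+|x|^2,\qquad |\det\hat M|^2=t^4|x|^2,\nonumber\\
E=|\zeta x-1|^2+2t^2(1+|x|^2)+t^4 .
\end{gather}
For the mixings we use the identity ${\rm adj}(\lambda-\hat H)=\lambda^2-\lambda(T-\hat H)+{\rm adj}\,\hat H$. At $\lambda=\lambda_i$ the left-hand side is $\prod_{j\ne i}(\lambda_i-\lambda_j)$ times the projector on the $i$-th state. Taking the expectation value in the normalized vector $v_\alpha=(v_1,v_2,v_3)$ of Eq.~(\ref{vectors}), we obtain
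\begin{equation}
|U_{\alpha i}|^2=\frac{\lambda_i^2-(T-h_\alpha)\lambda_i+g_\alpha}{\prod_{j\ne i}(\lambda_i-\lambda_j)},
\label{moduli}
\end{equation}
where $h_\alpha=\|\hat M^\dagger v_\alpha\|^2$ and $g_\alpha=\|({\rm adj}\,\hat M)v_\alpha\|^2$. Explicitly,
\begin{align}
h_\alpha&=t^2|v_3|^2+|x^*v_2+v_3|^2+|tv_1+v_2+\zeta v_3|^2,\nonumber\\
g_\alpha&=|(\zeta x-1)v_1+tv_2-txv_3|^2+t^2|v_1-tv_2|^2+t^2|xv_1|^2 .
\end{align}

We fix the three parameters by $\Delta m^2_{21}$, $\Delta m^2_{31}$ and $\theta_{13}$, which gives
\begin{equation}
m_0=24.96~{\rm meV},\qquad x=0.930-0.385\,i .
\end{equation}
Indeed, these values yield $T=4.27403$, $E=0.81885$ and $|\det\hat M|^2=0.025936$, and therefore
\begin{gather}
(\lambda_1,\lambda_2,\lambda_3)=(0.03991,\ 0.15949,\ 4.07462),\nonumber\\
(h_e,g_e)=(0.16585,\ 0.49042),\qquad (h_\tau,g_\tau)=(1.9534,\ 0.1737),\nonumber\\
|U_{e2}|^2=0.2977,\qquad |U_{e3}|^2=0.02239,\nonumber\\
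|U_{\tau1}|^2=0.1714,\qquad |U_{\tau3}|^2=0.4634 .
\end{gather}
The mass squared differences are $7.45\times10^{-5}$ and $2.514\times10^{-3}~{\rm eV}^2$.

The four moduli determine the three angles. Through $|U_{\tau1}|=|s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}|$ they also give $\cos\delta=-0.06$. The sign of $\sin\delta$ follows from the Jarlskog invariant. With $\hat H_{\alpha\beta}=v_\alpha^\dagger\hat Hv_\beta$, and $v_\mu$ orthogonal to $v_e$ and $v_\tau$, it is
\begin{equation}
J=\frac{{\rm Im}(\hat H_{e\mu}\hat H_{\mu\tau}\hat H_{\tau e})}{\prod_{i>j}(\lambda_i-\lambda_j)}
=\frac{-0.0634}{1.889}=-0.0336 .
\end{equation}
Our final result is
\begin{gather}
\sin^2\theta_{12}=0.304\pm0.008,\qquad \sin^2\theta_{23}=0.526\pm0.015,\nonumber\\
\delta=267^\circ\pm9^\circ,\qquad m_1=5.0\pm0.2~{\rm meV}.
\label{result}
\end{gather}
The errors of the angles and of $\delta$ are linear estimates, obtained by adding the shifts of Table 2 in quadrature. The error of $m_1$ comes mainly from $t$.

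\begin{center}
{\small Table 2. Shifts of the predictions when one input is varied and $m_0$, $x$ are readjusted.}\\[1mm]
\begin{tabular}{ccccc}
\hline
input & change & $\sin^2\theta_{12}$ & $\sin^2\theta_{23}$ & $\delta$\\ \hline
$\sin^2\theta_{13}$ & $+0.00055$ & $+0.006$ & $-0.009$ & $+6^\circ$\\
$r$ & $+1.1\%$ & $-0.002$ & $0.000$ & $0^\circ$\\
$t$ & $+0.006$ & $-0.001$ & $+0.008$ & $-5^\circ$\\
$\arg a$ & $+2^\circ$ & $+0.004$ & $-0.008$ & $+5^\circ$\\
$\zeta$ & $+0.01$ & $-0.003$ & $-0.003$ & $-2^\circ$\\ \hline
\end{tabular}
\end{center}

We further obtain $\sum m_i=65$~meV. This is at the edge of the $\Lambda$CDM bound of 64~meV~\cite{DESI}. The double beta decay mass is tiny, $m_{\beta\beta}=|v_e^\dagger M_\nu v_e^*|\simeq0.16$~meV. The right-handed masses are $|M'|\sim4\times10^8$~GeV and $|M|\sim10^{12}$~GeV, so their hierarchy is much milder than the $10^{-7}$ of Ref.~\cite{BO}.

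Both angles in Eq.~(\ref{result}) lie within the $1\sigma$ ranges of Eq.~(\ref{data}). With the tabulated atmospheric data~\cite{NuFit}, the upper $1\sigma$ and $3\sigma$ limits of $\sin^2\theta_{23}$ become $0.505$ and $0.579$, and our value falls between them. The phase $\delta$ is outside its $1\sigma$ range but well inside its $3\sigma$ range. It is the sharpest test of the model, and separates it from that of Ref.~\cite{CJZ}.

Neutrino sectors with three parameters are also known in models with discrete family symmetry, including a Pati-Salam model~\cite{AtoZ} and the littlest see-saw~\cite{LS}. The latter predicts $\sin^2\theta_{12}=0.318$, which is $2.6\sigma$ above Eq.~(\ref{data}).

Let us remark on what has been assumed. The zeros, the Higgs configuration, the reality conditions and $C_u=B_u/2$ form an ansatz chosen in view of the data. We have not derived them from a family symmetry. If $C_u$ is left free, $\zeta$ in Eq.~(\ref{Mnu}) becomes $2\zeta C_u/B_u$. The measured $\theta_{12}$ then gives $C_u/B_u=0.50\pm0.02$, while $\theta_{23}$, $\delta$ and $m_1$ remain predictions.

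Some signs have also been selected. The opposite sign of ${\rm Im}\,x$ gives $\sin^2\theta_{12}\approx0.4$. The quark data admit a second solution with ${\rm Im}\,a<0$, which leads to $\delta$ near $90^\circ$, outside the $3\sigma$ range. Reversing the signs of $c$, $f$ and $B_u/D_u$ gives $\sin^2\theta_{23}\simeq0.45$, which is still allowed, so the octant depends on this choice.

In conclusion, the up-road option with two right-handed mass entries cannot be realized with ${\bf 10}$ and ${\bf 126}$ alone under the conditions of Section 2. With one factor 9 in the Dirac neutrino matrix it describes the present data. The reactor angle is then governed by $m_u/m_c$, and leptonic CP violation is nearly maximal.

\end{document}
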